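# Heterogeneous Capacitated $k$-Center with Nearly Exact Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to place servers of different sizes so that every client has a nearby server with room for it. The input is a metric on clients and locations, together with $k$ capacities. A solution installs the capacities at distinct locations and assigns the clients to them, and its cost is the largest distance that a client travels. Chakrabarty, Krishnaswamy and Kumar left open whether a polynomial-time algorithm can achieve a constant approximation while exceeding the capacities by only a constant factor. We show that it can, and that the excess can be made arbitrarily small. For every fixed $\varepsilon>0$ we give a deterministic polynomial-time $O(\varepsilon^{-1}\log\varepsilon^{-1})$-approximation in which a capacity $\sigma$ serves at most $\lceil(1+\varepsilon)\sigma\rceil$ clients. The main step is a polynomial-time approximation scheme for machine covering on related machines with cardinality constraints, where the previous polynomial-time guarantee was logarithmic.

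## 1 Introduction

An operator who owns servers of several sizes has to decide both which sites to use and which server goes to which site. The classical capacitated $k$-center problem captures only the first decision, because there each capacity is tied to a site. Chakrabarty, Krishnaswamy and Kumar [8] introduced the version with both decisions. They observed that it contains a max-min allocation problem: regions that are far apart compete for the same servers, and each region has a limited number of sites. They left open both a constant-factor algorithm for this allocation problem and a constant bicriteria algorithm for the placement problem.

We answer both questions, by a method similar in outline to that of Casey, Rajaraman, Stalfa and Tan [6] for covering demands with the blocks of configurable machines. They guess resource counts to within a factor $1+\varepsilon$, solve a feasibility LP for each guess, and round it. For their approximation scheme, they describe demands that need few blocks by patterns and treat the other demands fractionally. Both algorithms need a constant number of configurations. Our problem has logarithmically many interacting block types, so guessing each count separately would take superpolynomial time. We show that, on average, a constant number of bits per type is enough.

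**Heterogeneous Capacitated $k$-Center (HCKC)**

We are given clients $C$, locations $F$, a metric $\operatorname{dist}$ on $F\cup C$, and $k$ *blocks* with positive integer sizes (the capacities). A solution installs each block at no more than one location, with at most one block per location. It assigns every client to an installed block, and a block of size $\sigma$ may receive at most $\sigma$ clients. The *radius* is the largest distance between a client and its block. We assume that a solution exists and write OPT for the smallest radius.

An $(\alpha,\beta)$-*approximation* has radius at most $\alpha\cdot\mathrm{OPT}$ and assigns at most $\lceil\beta\sigma\rceil$ clients to a block of size $\sigma$. Unless P = NP, no constant $\alpha$ is achievable with $\beta=1$ (see [8] and Appendix C).

**Cardinality-Constrained Machine Covering (CMC)**

We are given blocks with positive rational sizes, and machines $i$ with positive rational demands $d_i$ and positive integer bounds $f_i$. Machine $i$ may receive at most $f_i$ blocks. The objective is to maximize the minimum, over machines, of the total size received divided by $d_i$. This problem is called $Q|f_i|C_{\min}$ in [8].

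**Our results**

Table 1 compares our bounds with those of [8], which are the best earlier bounds that we know of.

**Guessing and rounding block counts (Section 2).** We construct a polynomial list of guesses for the numbers of blocks in $O(\log n)$ size classes. We also give the rounding lemma used by both algorithms.

**A PTAS for CMC (Section 3).** Large blocks are handled by patterns and small blocks by an LP, whose feasibility we express by explicit inequalities. A dynamic program has to track $\Theta(\log n)$ of these inequalities over $\Theta(\log n)$ steps. We show that polynomially many states suffice to do this with total error $\varepsilon$.

**Constant approximation for HCKC (Section 4).** We split the clients into isolated clusters, which form a CMC instance, and a remainder on which the natural LP can be rounded with little loss. Guessing the blocks used by the remainder separates the two parts.

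| Problem | Polynomial time [8] | Quasi-polynomial time [8] | Polynomial time (this paper) |
|---|---|---|---|
| CMC | logarithmic | $1+\varepsilon$ | $1+\varepsilon$ |
| HCKC | $(O(1),\,O(\log n))$ | $(O(\varepsilon^{-1}\log n),\,1+\varepsilon)$ | $(O(\varepsilon^{-1}\log\varepsilon^{-1}),\,1+\varepsilon)$ |

*Table 1. Here $n$ is the size of the instance and $\varepsilon>0$ is any small constant.*

**Related work**

Capacitated $k$-center has a 6-approximation for equal capacities [13] and a 9-approximation for capacities tied to locations [1]. Without cardinality constraints, CMC has a PTAS [2]. For the general Santa Claus problem [3], an $n^\varepsilon$-approximation is known [7].

Besides a split into patterns and a fractional part, as in [6], we use several earlier ideas.

- From [8] we take the division into roundable parts and parts that behave like machines, and the device of growing a ball and charging its boundary to its interior. Their constant-radius decomposition depends on an LP solution. Ours depends only on the instance, so it can be combined with a dynamic program.
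- Lemma 1 uses the standard method of counting monotone sequences of guesses (see, e.g., [9]). Lemma 2 is a form of the slot rounding of Shmoys and Tardos [15], which developed from [14].
- The sliding window in Lemma 3 appears in preemptive scheduling [11] and, as the "shadow" of a measure, in martingale transport [4].
- The binary decomposition in Lemma 5 follows [5], and dynamic programming over size classes goes back to [12].

**Discussion and Open Problems**

Our radius guarantee depends on $\varepsilon$. We do not know whether an absolute constant is possible for every capacity factor $1+\varepsilon$. The exponent of the running time also depends on $\varepsilon$, and it would be interesting to know whether CMC has an efficient PTAS. Our bounds also hold for soft capacities, where blocks may share a location: make $k$ copies of every location.

## 2 Guessing and rounding block counts

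Fix $\varepsilon\le 1/20$ with $1/\varepsilon$ an integer, and put
$$a_s=(1+\varepsilon)^{s-1},\qquad J=\lceil\log_{1+\varepsilon}(1/\varepsilon)\rceil,\qquad \lambda=1+3\varepsilon .$$
A block has *class* $s\ge1$ if $a_s$ is the least of these numbers that is at least its size. Throughout, $n\ge2$ bounds the numbers of blocks, machines, clients and locations. We write $x^+=\max\{x,0\}$.

For a nonnegative vector $u$ indexed by classes, let $u(\ge s)=\sum_{t\ge s}u_t$. We write $u\le v$ for coordinatewise order, and $u\preceq v$ if $u(\ge s)\le v(\ge s)$ for every $s$.

A *request* of class $s$ has size $a_s$ and asks for one block of class at least $s$. Suppose that $N$ counts the available blocks by class. An integer vector $r\preceq N$ of requests can be met by distinct blocks, by matching the $i$th largest request to the $i$th largest block.

The *reservation* $\operatorname{res}(u)$ of a nonnegative vector $u$ is the nonnegative integer vector defined by
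$$\operatorname{res}(u)(\ge s)=\lceil u(\ge s)/\lambda\rceil .$$
Thus $u/\lambda\preceq\operatorname{res}(u)$. Our LPs will use a guessed supply $\hat u$, and we will set aside $\operatorname{res}(\hat u)$ blocks for rounding them. The following two lemmas are proved in Appendix A.

**Lemma 1.** *Let $I$ be an interval of $M$ classes. One can enumerate a set $\mathcal U(I)$ of $2^{O(JM+\varepsilon^{-1}\log n)}$ nonnegative vectors supported on $I$ with the following property. For every integer vector $u$ supported on $I$ with entries in $[0,n]$, some $\hat u\in\mathcal U(I)$ satisfies $u\le\hat u$ and $\operatorname{res}(\hat u)\preceq u$.*

**Lemma 2.** *Consider finitely many pieces $e$, each with a class $s_e$, a mass $\mu_e\ge0$ and a weight $0\le\omega_e\le\min\{a_{s_e},D\}$. Let $y_s$ be the total mass of class $s$. In polynomial time one can find an integer request vector $r\preceq y$ of total size at least $\sum_e\mu_e\omega_e-D$. In particular, the number of requests is at most $\sum_e\mu_e$.*

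## 3 A PTAS for CMC

We work with the following rounded form of CMC. There are classes $1,\dots,H$, integer bounds $0\le Q(s)\le n$, and machines with $1\le d_i\le a_H$ and $1\le f_i\le n$. An allocation gives machine $i$ at most $f_i$ requests. It is *admissible* if, for every $s$, it contains at most $Q(s)$ requests of class at least $s$. Algorithm 1 chooses a pattern for every machine by dynamic programming, and then covers the remaining demand by rounding an LP.

*Segments and patterns.* The class of machine $i$ is the largest $b$ with $a_b\le d_i$. The machine is *narrow* if $f_i\le\varepsilon^{-2}$ and *wide* otherwise.

Let $T$ be the least power of two with $T\ge3J$ and $(1+\varepsilon)^T\ge n/\varepsilon$. Then $T=O_\varepsilon(\log n)$. For $j\ge0$, *segment* $j$ consists of the classes $jT+1,\dots,(j+1)T$. Let $I_j$ be the set of classes in $[1,H]$ that belong to segment $j-1$ or $j$. For a machine of class $b$ in segment $j$, class $s$ is *small* if $s\in I_j$ and $s\le b-J$. A small class has $a_s\le\varepsilon a_b$.

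A *pattern* for a machine $i$ of class $b$ consists of a multiset $\pi_i$ of requests with classes in $[b-3J,b]$ and a *residual* $\rho_i\in\{0,\varepsilon a_b,2\varepsilon a_b,\dots,a_b\}$, such that
$$\operatorname{size}(\pi_i)+\rho_i\ge(1-2\varepsilon)a_b .$$
For a narrow machine we require $|\pi_i|\le f_i$ and $\rho_i=0$. For a wide machine we require $|\pi_i|\le1/\varepsilon$. Each class has $O_\varepsilon(1)$ patterns, and all wide machines of a class have the same patterns.

*The linear program.* Fix a segment $j$, patterns for its machines, and a vector $u\ge0$ supported on $I_j$. The feasibility program $\mathrm{LP}_j(u)$ has a variable $y_{i,s}\ge0$ for each machine $i$ of the segment and each class $s$ that is small for $i$.

$$\textstyle\sum_s a_s\,y_{i,s}\ge\rho_i\qquad\forall i \tag{1}$$
$$\textstyle\sum_s y_{i,s}\le f_i\qquad\forall i \tag{2}$$
$$\textstyle\sum_i y_{i,s}\le u_s\qquad\forall s \tag{3}$$

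**Constraints.** Constraint (1) covers the residuals, (2) limits the number of small blocks on a machine, and (3) limits the supply.

Let $\Theta=\{0\}\cup\{a_s:s\in I_j\}$, so that $|\Theta|\le2T+1$. For $t=1,\dots,T$, define vectors indexed by $\theta\in\Theta$:
$$X_t(\theta)=\sum_{i\text{ of class }jT+t}(\rho_i-f_i\theta)^+,\qquad S_t(\theta)=\sum_{s\le jT+t-J}u_s\,(a_s-\theta)^+ .$$
Note that $0\le S_1\le\dots\le S_T$. These vectors determine whether the LP is feasible. (See Appendix B for the proof.)

**Lemma 3.** *$\mathrm{LP}_j(u)$ is feasible if and only if $X_1+\dots+X_t\le S_t$ for every $t$.*

*Sorted patterns.* Order the wide machines of each class by nonincreasing $f_i$. The patterns are *sorted* if the residuals are nonincreasing in this order. With $b=jT+t$, we can write
$$X_t=\sum_{h=1}^{1/\varepsilon}\ \sum_{i:\,\rho_i\ge h\varepsilon a_b}\delta_{h,i},\qquad \delta_{h,i}(\theta)=\min\{\varepsilon a_b,\,(h\varepsilon a_b-f_i\theta)^+\}, \tag{4}$$
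where $i$ ranges over the wide machines of class $b$. The vector $\delta_{h,i}$ is nonnegative and nonincreasing in $f_i$. Hence permuting the patterns of these machines into sorted order does not increase any coordinate of $X_t$.

A *chain* is a finite set of nonnegative vectors that is totally ordered by $\le$. For sorted patterns, each inner sum in (4) is a prefix sum of a fixed sequence. So $X_t$ is a sum of $1/\varepsilon$ vectors, one from each of $1/\varepsilon$ chains that do not depend on the patterns. The next lemma shows that such sums have few approximate values.

**Lemma 4.** *Let $A_1,\dots,A_p\subset\mathbb R^m$ be chains, let $S\in\mathbb R^m_{\ge0}$, and let $0<\gamma\le1$. One can enumerate a list of at most $(2e/\gamma^2)^p(2e/\gamma)^{\gamma m}$ vectors with the following property. Whenever $x=x_1+\dots+x_p\le S$ with $x_i\in A_i$, the list contains a vector $\tilde x$ with $x-\gamma S\le\tilde x\le x$.*

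*Proof.* Delete the chain elements that are not at most $S$. The remaining elements vanish wherever $S$ does, so we ignore those coordinates. Scale the other coordinates so that $S$ is the all-ones vector. Then $\sum_i\|x_i\|_1\le m$.

Put $\eta=\gamma^2m/p$ and $\kappa_i=\lfloor\|x_i\|_1/\eta\rfloor$, so that $\sum_i\kappa_i\le p/\gamma^2$. Let $x_i^-$ be the least element of $A_i$ whose norm is at least $\kappa_i\eta$. Since $A_i$ is a chain, $x_i^-\le x_i$ and $\|x_i-x_i^-\|_1<\eta$. Therefore $z=x-\sum_ix_i^-$ is nonnegative and $\|z\|_1\le\gamma^2m$. Set
$$\tilde x=\sum_ix_i^-+\gamma\lfloor z/\gamma\rfloor ,$$
with the floor taken coordinatewise. Then $x-\gamma S\le\tilde x\le x$.

The vector $\tilde x$ is determined by two nonnegative integer vectors. The first is $\kappa$, with $p$ entries and sum at most $p/\gamma^2$. The second is $\lfloor z/\gamma\rfloor$, with at most $m$ entries and sum at most $\gamma m$. We enumerate all such pairs. Their number is at most
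$$\binom{p+\lfloor p/\gamma^2\rfloor}{p}\binom{m+\lfloor\gamma m\rfloor}{\lfloor\gamma m\rfloor}\le(2e/\gamma^2)^p(2e/\gamma)^{\gamma m}.\qquad\square$$

We apply Lemma 4 to dyadic intervals of classes. Short intervals are numerous and need high precision, but they involve few chains. For $1\le t\le T$, let $\operatorname{low}(t)$ be the largest power of two dividing $t$, and put
$$q_t=T/\operatorname{low}(t),\qquad \gamma_t=\varepsilon/(2q_t^2).$$
Each power of two $q$ equals $q_t$ for at most $q$ indices $t$. Hence $\sum_t\gamma_t\le\varepsilon$.

**Lemma 5.** *Given $j$ and $u$, one can compute sets of vectors $\mathcal W_0=\{0\},\mathcal W_1,\dots,\mathcal W_T$, each of size $n^{O_\varepsilon(1)}$ and independent of the patterns, such that the following holds. Call a sequence $w_t\in\mathcal W_t$ a* certificate *for given sorted patterns if*
$$w_{t-1}+X_t-\gamma_tS_t\ \le\ w_t\ \le\ S_t\qquad(1\le t\le T). \tag{5}$$

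*(a) If $\mathrm{LP}_j(u)$ is feasible, then a certificate exists.*

*(b) If a certificate exists, then $\mathrm{LP}_j((1+\varepsilon)u)$ is feasible.*

*Proof.* Write $t'=t-\operatorname{low}(t)$. Apply Lemma 4 to the $T/(\varepsilon q_t)$ chains of $X_{t'+1},\dots,X_t$, with $S=S_t$ and $\gamma=\gamma_t$. Let $\mathcal L_t$ be the resulting list. Since $m\le2T+1$,
$$\log|\mathcal L_t|=O\!\left(\frac{T}{\varepsilon}\cdot\frac{\log(2q_t/\varepsilon)}{q_t}\right).$$
Define $\mathcal W_t=\{w+x:w\in\mathcal W_{t'},\ x\in\mathcal L_t\}$. Unrolling this recursion removes the binary ones of $t$ one at a time. It therefore meets each power of two at most once among the values $q_t,q_{t'},\dots$. Summing over the powers of two gives $\log|\mathcal W_t|=O(T\varepsilon^{-1}\log\varepsilon^{-1})=O_\varepsilon(\log n)$.

(a) By Lemma 3, $Y_t=X_{t'+1}+\dots+X_t$ is at most $S_t$. Choose $\tilde Y_t\in\mathcal L_t$ with $Y_t-\gamma_tS_t\le\tilde Y_t\le Y_t$, and put $w_t=w_{t'}+\tilde Y_t$. By induction, $w_t\le X_1+\dots+X_t\le S_t$.

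Since $t-1=t'+(\operatorname{low}(t)-1)$, the recursion started at $t-1$ passes through $t'$. Hence $w_{t-1}\le w_{t'}+X_{t'+1}+\dots+X_{t-1}$, and
$$w_{t-1}+X_t\le w_{t'}+Y_t\le w_t+\gamma_tS_t .$$

(b) Summing the left inequality of (5) over the first $t$ steps gives
$$X_1+\dots+X_t\le w_t+\sum_{\tau\le t}\gamma_\tau S_\tau\le(1+\varepsilon)S_t .$$
Now apply Lemma 3 to $(1+\varepsilon)u$. $\square$

A *plan* consists of sorted patterns for all machines and a guess $\hat u^j\in\mathcal U(I_j)$ for each segment, with $\hat u^j=0$ when $I_j$ is empty. Its request vector $r$ counts the requests in all the $\pi_i$ and in all the reservations $\operatorname{res}(\hat u^j)$. The plan is *valid* if $r(\ge s)\le Q(s)$ for all $s\le H$, and the patterns of each segment $j$ have a certificate with respect to $\hat u^j$. The next two lemmas are proved in Appendix B.

**Lemma 6.** *If some admissible allocation meets all demands, then a valid plan exists.*

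**Lemma 7.** *For fixed $\varepsilon$, one can find a valid plan, or determine that none exists, in time polynomial in $n$ and $H$.*

> **Algorithm 1: Allocation for rounded CMC**
>
> 1. Find a valid plan (Lemma 7). If there is none, report failure.
> 2. For each segment $j$, find a solution $y$ of $\mathrm{LP}_j((1+\varepsilon)\hat u^j)$.
> 3. For each wide machine $i$, apply Lemma 2 with one piece for each small class $s$, of mass $y_{i,s}/((1+\varepsilon)\lambda)$ and weight $a_s$.
> 4. Give each machine $i$ the requests in $\pi_i$ and those from step 3. If there are more than $f_i$, keep the $f_i$ largest.

**Theorem 1.** *For fixed $\varepsilon$, Algorithm 1 runs in polynomial time, and it succeeds if some admissible allocation meets all demands. Whenever it succeeds, it returns an admissible allocation that gives each machine $i$ total size at least $(1-9\varepsilon)d_i$. Consequently, CMC has a PTAS.*

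*Proof.* Lemmas 6 and 7 handle step 1, and the LPs in step 2 are feasible by Lemma 5(b).

By (3) and Lemma 2, the requests made in step 3 for segment $j$ form a vector $\preceq\hat u^j/\lambda\preceq\operatorname{res}(\hat u^j)$. Since the plan is valid, the output is admissible.

Consider a machine $i$ of class $b$. If it is narrow, it receives at least $(1-2\varepsilon)a_b$. If it is wide, step 3 gives it at most $f_i$ requests, of total size at least
$$\frac{\rho_i}{(1+\varepsilon)\lambda}-\varepsilon a_b\ge\rho_i-5\varepsilon a_b .$$
Together with $\pi_i$, it has total size at least $(1-7\varepsilon)a_b$ in at most $f_i+1/\varepsilon\le(1+\varepsilon)f_i$ requests. The $f_i$ largest of these have total size at least $(1-8\varepsilon)a_b$. In both cases the bound follows from $d_i<(1+\varepsilon)a_b$.

Now consider a general CMC instance, with each $f_i$ truncated at $n$. A positive optimum lies between $\sigma_{\min}/d_{\max}$ and $n\sigma_{\max}/d_{\min}$, where $\sigma$ denotes block sizes. Try the polynomially many targets $\tau$ in a geometric grid of ratio $1+\varepsilon$ on this range. For each target, use demands $\tau d_i$, scale so that all sizes and demands are at least 1, and let $Q(s)$ count the blocks of class at least $s$. Then $H$ can be taken polynomial in the input length. Algorithm 1 succeeds for every target that is at most the optimum. The largest successful target therefore gives value at least $(1-9\varepsilon)/(1+\varepsilon)^2$ times the optimum. $\square$

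## 4 Constant approximation for HCKC

We may truncate all block sizes at $|C|$. Let $H=O(\varepsilon^{-1}\log n)$ be least with $a_H\ge n$, and let $N$ count the blocks by class.

For a guessed radius $R$, join a client and a location if their distance is at most $R$, and let $\Gamma(\cdot)$ denote neighborhoods in this bipartite graph. We consider only values of $R$ for which every client has a neighbor. Put $\Delta=(4J+4)R$. The first step is to partition the clients.

> **Algorithm 2: Clustering**
>
> Set $U=C$. While $U\ne\emptyset$, form the next cluster $g$ as follows.
>
> 1. Choose a location $z_g$ that maximizes $|\Gamma(z_g)\cap U|$, and call this maximum $D_g$.
> 2. Let $B_0=\Gamma(z_g)\cap U$ and $B_{t+1}=\Gamma(\Gamma(B_t))\cap U$.
> 3. Take the first $t$ with $|B_t|\ge D_g/\varepsilon^2$ or $|B_{t+1}|\le(1+\varepsilon)|B_t|$. The cluster is *rich* if the first condition holds, and *poor* otherwise.
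> 4. The cluster is $B_{t+1}$. Its *core* is $K_g=B_t$ and its *shell* is $B_{t+1}\setminus B_t$. Remove $B_{t+1}$ from $U$.

We set aside the shells of the poor clusters and call all other clients *kept*. A poor cluster $g$ is *isolated* if every kept neighbor of $\Gamma(K_g)$ lies in $K_g$. Let $C_1$ be the set of kept clients outside the isolated clusters, and let $F_1=\Gamma(C_1)$. The following properties are proved in Appendix C.

**Lemma 8.**

*(a) Every client of cluster $g$, and every location adjacent to such a client, is within distance $\Delta$ of $z_g$.*

*(b) The sets $\Gamma(K_g)$ are pairwise disjoint. For isolated $g$, the set $\Gamma(K_g)$ is also disjoint from $F_1$.*

*(c) Each $\ell\in F_1$ can be given an* owner, *which is a rich cluster $g$ with $\operatorname{dist}(\ell,z_g)\le3\Delta$ and $|\Gamma(\ell)\cap C_1|\le D_g$.*

Each isolated cluster will be a machine of a CMC instance. For the clients in $C_1$ and a guess $\hat u\in\mathcal U([1,H])$, we use the following feasibility program $\mathrm{LP}(\hat u)$ in nonnegative variables.

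$$\textstyle\sum_{\ell,s}x_{\ell,s,c}=1\qquad\forall c\in C_1 \tag{6}$$
$$x_{\ell,s,c}\le y_{\ell,s}\qquad\forall \ell,s,c \tag{7}$$
$$\textstyle\sum_cx_{\ell,s,c}\le a_s\,y_{\ell,s}\qquad\forall \ell,s \tag{8}$$
$$\textstyle\sum_sy_{\ell,s}\le1\qquad\forall \ell\in F_1 \tag{9}$$
$$\textstyle\sum_\ell y_{\ell,s}\le\hat u_s\qquad\forall s \tag{10}$$

**Terms.** The variable $y_{\ell,s}$ is the amount of class $s$ installed at $\ell\in F_1$. The variable $x_{\ell,s,c}$, defined for $c\in\Gamma(\ell)\cap C_1$, is the *service* that this installation gives to $c$.

**Constraints.** Constraint (6) serves every client, and (7) and (8) tie service to installation. Constraints (9) and (10) limit the use of locations and blocks.

**Lemma 9.** *From a solution of $\mathrm{LP}(\hat u)$, one can compute in polynomial time requests at distinct locations of $F_1$, with request vector $\preceq\operatorname{res}(\hat u)$, and a fractional assignment of $C_1$ to these requests. Every assignment distance is at most $12\Delta$, and a request of size $a$ has load at most $a/(1-5\varepsilon)$.*

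*Proof.* Call a rich cluster $g$ *heavy* if the locations it owns give total service at least $D_g/\varepsilon$, and *light* otherwise. We form two kinds of *pools*.

- A heavy cluster $g$ has a *primary pool*. It consists of the locations that $g$ owns, with all the service they give.
- A rich cluster $g$ has a *secondary pool*. It consists of the locations in $\Gamma(K_g)$ that have a light owner, with the service they give to $K_g$. We discard this pool if that service totals less than $D_g/\varepsilon$.

By Lemma 8(b), no location is in two pools. Service that belongs to no remaining pool is *lost*. Only locations with a light owner give lost service.

*Rounding the pools.* Consider a remaining pool of cluster $g$, and let $E\ge D_g/\varepsilon$ be its total service. For each of its locations $\ell$ and each $s$ with $y_{\ell,s}>0$, create a piece of class $s$ and mass $y_{\ell,s}/\lambda$. Its weight is the pool's service from $(\ell,s)$ divided by $y_{\ell,s}$.

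This weight is at most $a_s$ by (8), and at most $D_g$ by (7). For a primary pool, the second bound uses Lemma 8(c). For a secondary pool, it uses $|\Gamma(\ell)\cap K_g|\le D_g$, which holds by the choice of $z_g$.

Lemma 2 gives requests of total size at least $E/\lambda-D_g\ge(1-4\varepsilon)E$. By (9), there are no more requests than locations in the pool, so we place them at distinct locations of the pool. Divide each client's service from the pool among these requests in proportion to their sizes. A request of size $a$ then has load at most $a/(1-4\varepsilon)$.

All locations of the pool are within $3\Delta$ of $z_g$, so the assignment distances are at most $R+6\Delta\le7\Delta$. By (10), the requests of all pools together form a vector $\preceq\hat u/\lambda\preceq\operatorname{res}(\hat u)$.

*Replacing the lost service.* Let $g$ be a light cluster. Service to $K_g$ from a location with a heavy owner lies in a primary pool. All other service to $K_g$ lies in the secondary pool of $g$, and is lost only if it totals less than $D_g/\varepsilon$. So the service to $K_g$ that has been assigned above is at least
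$$|K_g|-D_g/\varepsilon\ge(1-\varepsilon)D_g/\varepsilon^2 .$$
The locations owned by $g$ give less than $D_g/\varepsilon$ lost service. Move this service to the requests that serve $K_g$, in proportion to the service assigned above from each of them to $K_g$.

The added load is at most $\varepsilon/(1-\varepsilon)$ times that service. Since the cores are disjoint, doing this for all light clusters multiplies each load by at most $1/(1-\varepsilon)$. The load bound follows from $(1-4\varepsilon)(1-\varepsilon)\ge1-5\varepsilon$.

A client moved on behalf of $g$ is within $4\Delta$ of $z_g$, and hence within $5\Delta$ of every client in $K_g$. Its new assignment distance is at most $5\Delta+7\Delta$. $\square$

> **Algorithm 3: Placement for HCKC**
>
> Consider the client–location distances $R$ in increasing order. For each, run Algorithm 2 and try every $\hat u\in\mathcal U([1,H])$ as follows.
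>
> 1. Set $Q(s)=N(\ge s)-\operatorname{res}(\hat u)(\ge s)$. Skip $\hat u$ if some $Q(s)<0$ or if $\mathrm{LP}(\hat u)$ is infeasible.
> 2. Run Algorithm 1 with bounds $Q$ and one machine for each isolated cluster $g$, with $d_g=|K_g|$ and $f_g=|\Gamma(K_g)|$. Skip $\hat u$ if it fails.
> 3. Place the requests of machine $g$ at distinct locations of $\Gamma(K_g)$. Divide each client of $K_g$ among them in proportion to their sizes.
> 4. Serve $C_1$ by Lemma 9.
> 5. Give each client in the shell of a poor cluster $g$ the average of the fractional assignments of the clients in $K_g$.
> 6. Meet all requests by distinct blocks, make the assignment integral by a maximum flow, and return the result.

**Theorem 2.** *For every fixed sufficiently small $\varepsilon>0$, HCKC has a deterministic polynomial-time $(O(\varepsilon^{-1}\log\varepsilon^{-1}),\,1+\varepsilon)$-approximation.*

*Proof.* We analyze Algorithm 3. Since $H=O_\varepsilon(\log n)$, Lemma 1 gives $n^{O_\varepsilon(1)}$ guesses. By Theorem 1 and Lemma 9, each takes polynomial time.

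We first show that the algorithm returns with $R\le\mathrm{OPT}$. Take $R=\mathrm{OPT}$ and an optimal solution. Let $u$ count by class the blocks that it installs in $F_1$, and let $v$ count those that it installs in the sets $\Gamma(K_g)$ of isolated clusters. By Lemma 8(b), $u+v\le N$. By Lemma 1, some guess satisfies $u\le\hat u$ and $\operatorname{res}(\hat u)\preceq u$.

The optimal solution serves $C_1$ from $F_1$, so $\mathrm{LP}(\hat u)$ is feasible for this guess. It also serves each isolated core $K_g$ from $\Gamma(K_g)$, and these sets are disjoint. Since $v(\ge s)\le Q(s)$ for all $s$, the instance in step 2 has an admissible allocation that meets all demands. By Theorem 1, this guess is not skipped.

Now consider any pair $(R,\hat u)$ for which the algorithm returns. The requests of step 3 obey the bounds $Q$, and those of step 4 form a vector $\preceq\operatorname{res}(\hat u)$. Together they form a vector $\preceq N$, so they can be met by distinct blocks. Their locations are distinct by Lemma 8(b).

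Assignment distances are at most $2\Delta$ in step 3 and at most $12\Delta$ in step 4. A shell client is within $2\Delta$ of every client in its core. The radius is therefore at most
$$14\Delta=56(J+1)R=O(\varepsilon^{-1}\log\varepsilon^{-1})\cdot\mathrm{OPT}.$$

After step 4, a request of size $a$ has load at most $a/(1-9\varepsilon)$. The shell of a poor cluster $g$ has at most $\varepsilon|K_g|$ clients, so step 5 multiplies each load by at most $1+\varepsilon$. A block that meets a request of size $a$ has size $\sigma\ge a/(1+\varepsilon)$. Its fractional load is thus at most $\beta\sigma$, where
$$\beta=\frac{(1+\varepsilon)^2}{1-9\varepsilon}=1+O(\varepsilon).$$
By integrality of flows, there is an integral assignment within the support of the fractional one that has loads at most $\lceil\beta\sigma\rceil$. Dividing $\varepsilon$ by a constant completes the proof. $\square$

## Appendix A. Guessing and rounding

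*Proof of Lemma 1.* For $u=0$, take $\hat u=0$. Otherwise let $\tau$ be the largest class with $u_\tau>0$. Set $\hat u_s=0$ if $s>\tau$ or $s\notin I$. For the remaining classes, in decreasing order, let $\hat u_s=(1+\varepsilon)^{e_s}$ be the least integer power of $1+\varepsilon$ that is at least $\max\{u_s,\varepsilon\hat u_{s+1}\}$. Negative exponents are allowed.

Clearly $u\le\hat u$. Also $\hat u_s\le(1+\varepsilon)(u_s+\varepsilon\hat u_{s+1})$ for every $s$. Summing over all classes from $s$ upward gives
$$\hat u(\ge s)\le\frac{1+\varepsilon}{1-\varepsilon-\varepsilon^2}\,u(\ge s)\le\lambda\,u(\ge s).$$
Since $u(\ge s)$ is an integer, $\operatorname{res}(\hat u)\preceq u$.

It remains to count the possible vectors. Put $E=\lceil\log_{1+\varepsilon}n\rceil$. We have $e_\tau\ge0$, $e_s\le E$, and $e_s\ge e_{s+1}-J$ for $s<\tau$. As $s$ decreases, the integers $e_s+J(\tau-s)$ thus form a nondecreasing sequence of length at most $M$ in $[0,E+JM]$. For each $\tau$ there are at most $2^{E+JM+M}$ such sequences. Let $\mathcal U(I)$ consist of $0$ and the vectors given by all choices of $\tau$ and of the sequence. $\square$

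*Proof of Lemma 2.* Lay the pieces along a line in order of nonincreasing weight, with piece $e$ occupying length $\mu_e$. Cut the line into slots of length 1, followed by one shorter slot that may be empty. The *value* of a slot is the integral of the weight over it.

For each full slot, make one request, whose class is the least class occupying positive length in the slot. A request of class at least $s$ comes from a unit of mass that lies entirely in classes at least $s$. Hence $r\preceq y$.

The size of a request is at least the weight of some piece in its slot, and so it is at least the value of the next slot. The requests therefore cover the value of every slot except the first, which has value at most $D$. $\square$

## Appendix B. Machine covering

*Proof of Lemma 3.* If $y$ is feasible, then (1) and (2) give
$$\rho_i-f_i\theta\le\sum_sy_{i,s}(a_s-\theta)\le\sum_sy_{i,s}(a_s-\theta)^+ .$$
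The last sum is nonnegative, so it also bounds $(\rho_i-f_i\theta)^+$. Sum over the machines of the segment with class at most $jT+t$, and use (3). This proves necessity.

For sufficiency, view both sides of each inequality as functions of $\theta\ge0$. The left side is convex and nonincreasing. The right side is affine between consecutive points of $\Theta$, and is zero from the largest point on. So the inequalities hold for all $\theta\ge0$.

We use induction on the number of machines with positive residual. Take such a machine of least class $jT+t_0$, with residual $\rho$ and bound $f$. Arrange the supply of its small classes as a nonincreasing step function $\varphi$ on $[0,\infty)$. This function takes the value $a_s$ on an interval of length $u_s$, and is zero after these intervals. For $\theta=\varphi(f)$,
$$\rho-f\theta\le S_{t_0}(\theta)=\int_0^f\varphi-f\theta ,$$
so $\int_0^f\varphi\ge\rho$. By continuity, some window $W=[\tau,\tau+f]$ has $\int_W\varphi=\rho$. Give the machine the supply in $W$. This satisfies its constraints (1) and (2).

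Remove the machine and this supply. For $t<t_0$, the left side of the inequality is zero. For $t\ge t_0$, the left side drops by $(\rho-f\theta)^+$ and the right side drops by $\int_W(\varphi-\theta)^+$.

Let $\theta^-$ and $\theta^+$ be the least and greatest values that $\varphi$ takes on a part of $W$ of positive length. For $\theta\le\theta^-$, both drops equal $\rho-f\theta$. For $\theta\ge\theta^+$, both are zero. So the inequality is preserved in these two ranges.

Every class with size strictly between $\theta^-$ and $\theta^+$ has been used up. Hence the new right side is affine on $[\theta^-,\theta^+]$. The new left side is convex and the inequality holds at both endpoints, so it holds on this interval too. The induction hypothesis now applies. $\square$

*Proof of Lemma 6.* Let $v$ be the request vector of an admissible allocation that meets all demands. We construct patterns and integer vectors $u^j$, which start at zero. Consider a machine $i$ of class $b$ in segment $j$. Lower each of its requests of class above $b$ to class $b$. Its total size is still at least $a_b$. There are three cases.

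- *The machine is narrow.* Discard its requests of class below $b-3J$. Their total size is at most $\varepsilon^{-2}\cdot\varepsilon^3a_b=\varepsilon a_b$. The other requests form $\pi_i$, and $\rho_i=0$.
- *The machine is wide and has at least $1/\varepsilon$ requests of class above $b-J$.* Each of these has size greater than $\varepsilon a_b$. Let $\pi_i$ consist of $1/\varepsilon$ of them, and let $\rho_i=0$.
- *The machine is wide and has fewer such requests.* Let $\pi_i$ consist of all of them. Discard the requests of class at most $(j-1)T$, whose total size is at most $n(1+\varepsilon)^{-T}a_b\le\varepsilon a_b$. The remaining requests are small. Add them to $u^j$, and let $\rho_i$ be the largest allowed residual that does not exceed their total size.

In every case $\operatorname{size}(\pi_i)+\rho_i\ge(1-2\varepsilon)a_b$, so we obtain a pattern. The requests added to $u^j$ give a solution of $\mathrm{LP}_j(u^j)$. The requests in all the $\pi_i$, together with $\sum_ju^j$, form a vector $\preceq v$.

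Choose $\hat u^j$ for $u^j$ by Lemma 1. Then $\mathrm{LP}_j(\hat u^j)$ is feasible, and the request vector of the plan is $\preceq v$. Now sort the patterns of the wide machines in each class. This leaves the request vector unchanged. By (4) and Lemma 3, it also keeps each LP feasible. Lemma 5(a) then gives the certificates. $\square$

*Proof of Lemma 7.* Try every value $Z\in\{0,\dots,n\}$ for the total number of requests in the plan. The bounds $Q$ then become
$$Z-\sum_{s'\le s}r_{s'}\le Q(s+1)\qquad(0\le s<H). \tag{11}$$

We process the classes $b=1,2,\dots$ in order, up to the end of the first segment $j$ with $I_j=\emptyset$. This takes $O(H+T)$ steps and goes past class $H+3J$.

The *choice* at class $b$ specifies how many wide machines of that class use each pattern. For each $f\le\varepsilon^{-2}$, it also specifies how many narrow machines of that class with bound $f$ use each pattern. There are $n^{O_\varepsilon(1)}$ choices. Since the patterns are sorted, a choice determines both the requests of the class and its vector $X_t$.

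The *state* after class $b=jT+t$, where $1\le t\le T$, records:

1. the guesses $\hat u^{j-1},\hat u^j,\hat u^{j+1}$, where $\hat u^{-1}=0$;
2. the number of requests in the reservations of segments up to $j-2$;
3. for each $s\in[b-3J,b]$, the number of requests of class at most $s$ in the patterns chosen so far;
4. a vector $w_t$ from the set $\mathcal W_t$ for segment $j$ and guess $\hat u^j$.

We discard states in which a count exceeds $n$. By Lemmas 1 and 5, there are $n^{O_\varepsilon(1)}$ states for each $b$.

The initial states have arbitrary guesses $\hat u^0,\hat u^1$, zero counts, and $w_0=0$. A transition makes a choice for the next class $b$, updates item 3, and selects a vector $w_t$ that satisfies (5). When it enters a new segment, it first adds the reservation of the oldest guess to item 2, replaces that guess by a guess for the following segment, and resets the certificate vector to $w_0=0$.

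The transition also checks (11) for $s=b-3J$, provided that $0\le s<H$. The state determines the sum in this inequality, for the following reasons.

- Later machines request only classes above $s$, so item 3 counts all relevant requests in patterns.
- We have $(j-1)T<s\le(j+1)T$. So the reservations of segments up to $j-2$ lie entirely in classes at most $s$, and those of segments from $j+2$ on lie entirely above $s$.
- The other three reservations are given by item 1.

A final state is accepting if the total number of requests equals $Z$. Every path from an initial state to an accepting state gives a valid plan, and every valid plan with $Z$ requests gives such a path. The state graph has polynomial size, so we can search it in polynomial time. $\square$

## Appendix C. Heterogeneous capacitated $k$-center

*Proof of Lemma 8.* (a) We have $|B_0|=D_g$, and the ball grows by a factor greater than $1+\varepsilon$ at each step before the algorithm stops. Since $(1+\varepsilon)^{2J}\ge\varepsilon^{-2}$, it stops with $t\le2J$. The clients of $B_{t+1}$ are within $(2t+3)R$ of $z_g$, and their neighbors are within $(2t+4)R\le\Delta$.

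(b) When cluster $g$ is formed, every remaining client that shares a location with $K_g$ is removed from $U$. So no client of a later cluster has a neighbor in $\Gamma(K_g)$, which proves the first claim. If $g$ is isolated, then by definition no location in $\Gamma(K_g)$ has a neighbor in $C_1$.

(c) Let $g$ be the earliest cluster that contains a client of $\Gamma(\ell)\cap C_1$. All of $\Gamma(\ell)\cap C_1$ was in $U$ when $g$ was formed, so $|\Gamma(\ell)\cap C_1|\le D_g$. If $g$ is rich, make it the owner.

Otherwise $g$ is poor and not isolated. Then some $\ell'\in\Gamma(K_g)$ has a kept neighbor $c\notin K_g$. If $c$ had been in $U$ when $g$ was formed, it would lie in the shell of $g$, which is not kept. So $c$ belongs to an earlier cluster $h$. By (b), $c\notin K_h$. Thus $c$ is a kept client in the shell of $h$, and $h$ is rich.

The set $U$ only shrinks, so $D_h\ge D_g$. By (a),
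$$\operatorname{dist}(\ell,z_h)\le\operatorname{dist}(\ell,z_g)+\operatorname{dist}(z_g,\ell')+\operatorname{dist}(\ell',z_h)\le3\Delta .$$
Make $h$ the owner. $\square$

For completeness, we recall why some capacity violation is necessary [8]. Take an instance of the strongly NP-hard 3-Partition problem [10], with $3m$ numbers of total $mB$, and use the numbers as block sizes. Create $m$ groups, each with $B$ clients and three locations. Distances are 1 within a group and $\alpha+1$ between groups. If the numbers split into triples of sum $B$, then $\mathrm{OPT}=1$. Otherwise $\mathrm{OPT}=\alpha+1$. An $(\alpha,1)$-approximation would distinguish the two cases.
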